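\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Galois Conjugation Reverses Spin]{Galois Conjugation Reverses the Spin of Prym-Teichmüller Curves in Genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-square discriminant $D\equiv 1\bmod 8$, the Prym-Teichmüller curve $W_D\subset\M_3$ has two components. Zachhuber proved that they are homeomorphic by computing the Galois action on their cusps. We give a short proof that makes no use of cusps. The spin invariant separating the components can be read off from the $2$-torsion of the Prym variety, where one sees directly that $\sqrt D\mapsto-\sqrt D$ reverses it.
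\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the $\GL_2^+(\RR)$ orbit of a holomorphic $1$-form projects to an algebraic curve in the moduli space $\M_g$, its image is called a \emph{Teichmüller curve}. McMullen \cite{McM06} found infinitely many of these in genus $3$. They make up the \emph{Prym-Teichmüller curves} $W_D$, and are generated by eigenforms for real multiplication of discriminant $D$ on a Prym variety (see Section~\ref{sec:background}).

The Euler characteristic of $W_D$ is due to Möller \cite{Moe14}, its orbifold points were counted by Torres-Teigell and Zachhuber \cite{TZ18}, and its cusps and components by Lanneau and Nguyen \cite{LN14}. For non-square $D\equiv1\bmod 8$ there are two components. The following theorem of Zachhuber \cite[Theorem 1.1]{Zac18} compares them, and our purpose is to give it a simpler proof.

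\begin{theorem}\label{thm:main}
For every non-square discriminant $D\equiv1\bmod 8$, the two components of $W_D$ are homeomorphic. In fact, they are exchanged by every automorphism of the field $\CC$ that sends $\sqrt D$ to $-\sqrt D$.
\end{theorem}

Zachhuber's proof follows the method of Bouw and Möller \cite{BM10} in genus $2$. It starts from the list of cusp prototypes in \cite{LN14}, finds an equation for the stable curve over each cusp, conjugates that equation, and matches the result with another prototype. To see that the two prototypes belong to different components, it uses a $\ZZ/2\ZZ$-valued \emph{spin}, named after the invariant of \cite{McM05}, and the following formula \cite[Theorem 1.2]{Zac18}.

\begin{theorem}\label{thm:spin}
For $D$ as above, the surface with prototype $[w,h,t,e,\ep]$ has spin $(e+\ep)/2\bmod 2$. Thus its cusp belongs to the component $W_D^i$ of spin $i\bmod 2$ exactly when $2i\equiv e+\ep\bmod 4$.
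\end{theorem}

We keep two ideas from this earlier work: that the homeomorphism should come from Galois conjugation, and the spin itself, which grew out of \cite[Theorem 6.1]{LN14}. The new step is to express the spin algebraically, so that it can be conjugated at any point of $W_D$. Let $T$ be the real multiplication that scales the eigenform by $\tau=(1+\sqrt D)/2$. Modulo $2$, it multiplies the polarisation by a scalar $s$, and this scalar is the spin. Conjugation sends $\tau$ to $1-\tau$, so it replaces $T$ by $1-T$ and $s$ by $1-s$. No cylinder decompositions, prototypes or stable curves are involved, and neither is the rigidity of Teichmüller curves.

In Section~\ref{sec:spin} we define the spin in this form. Theorem~\ref{thm:spin} then takes a few lines, and we include it although it is no longer needed. In Section~\ref{sec:galois} we prove Theorem~\ref{thm:main}.

\section{Prym Eigenforms}\label{sec:background}

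Throughout, $D\equiv1\bmod 8$ is positive and not a square, so $D\geq17$. We put
\[\tau=\frac{1+\sqrt D}{2}\in\RR,\qquad \OD=\ZZ[\tau].\]
The Galois conjugate of $\tau$ is $1-\tau$. We write $\Omega(X)$ for the space of holomorphic $1$-forms on a smooth projective curve $X$.

\subsection*{Prym Varieties}
Suppose that $X$ has genus $3$ and carries an involution $\rho$ with quotient of genus $1$. Let $\Lambda\subset H_1(X,\ZZ)$ and $\Omega(X)^-\subset\Omega(X)$ be the subgroups on which $\rho$ acts by $-1$. The \emph{Prym variety} is the abelian surface
\[P=(1-\rho)\Jac X=(\Omega(X)^-)^*/\Lambda.\]
The intersection pairing restricts to a polarisation of type $(1,2)$ on $P$, see \cite[Corollary 12.1.5]{BL04} or \cite[Remark 2.9]{LN14}. This means that $\Lambda$ is an orthogonal sum
\begin{equation}\label{eq:basis}
\Lambda=(\ZZ a\oplus\ZZ b)\perp(\ZZ a'\oplus\ZZ b'),\qquad\langle a,b\rangle=1,\quad\langle a',b'\rangle=2.
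\end{equation}
\emph{Real multiplication} by $\OD$ is an injective ring homomorphism $\iota\colon\OD\to\End P$ whose values are self-adjoint for this pairing and which extends to no larger order of $\QQ(\sqrt D)$.

\subsection*{Prym-Teichmüller Curves}
Let $\Omega W_D$ be the set of isomorphism classes of pairs $(X,\omega)$ in genus $3$ such that $\omega$ has a zero of order $4$ and, for some $\rho$ and $\iota$ as above, is an eigenvector of $\iota(\OD)$ in $\Omega(X)^-$. Its image in $\M_3$ is $W_D$. The group $\GL_2^+(\RR)$ acts on pairs $(X,\omega)$ by postcomposition with the flat charts, that is, with the local primitives of $\omega$. The only result on $W_D$ that we need is the one presupposed by the statement of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite{McM06}, \cite[Theorem 1.1]{LN14}}]\label{thm:two}
The set $\Omega W_D$ consists of exactly two $\GL_2^+(\RR)$ orbits. Each projects onto a Teichmüller curve, in particular onto an irreducible algebraic curve in $\M_3$.
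\end{theorem}

These two curves are the \emph{components} of $W_D$. A Teichmüller curve is often identified with its normalisation, regarded as an orbifold. Theorem~\ref{thm:main} holds with that convention too, see Remark~\ref{rem:orbifold}.

\section{The Spin of an Eigenform}\label{sec:spin}

In this section we attach to each point of $\Omega W_D$ an element of $\ZZ/2\ZZ$ that depends only on its orbit. We first use the eigenform to single out a generator of the real multiplication.

\begin{lemma}\label{lem:T}
Let $(X,\omega)\in\Omega W_D$. Then $\rho$ is unique, the period map $\gamma\mapsto\int_\gamma\omega$ is injective on $\Lambda$, and there is exactly one map $T\colon\Lambda\to\Lambda$ with
\begin{equation}\label{eq:T}
\int_{T\gamma}\omega=\tau\int_\gamma\omega\qquad\text{for all }\gamma\in\Lambda.
\end{equation}
It is either $\iota(\tau)$ or $1-\iota(\tau)$.
\end{lemma}

\begin{proof}
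The involution $\rho$ fixes the zero of $\omega$. The stabiliser of a point in $\Aut X$ is cyclic, so it contains no other involution.

The eigenvalue of $\iota(\tau)$ on $\omega$ is $\tau$ or $1-\tau$. Hence one of $\iota(\tau)$ and $1-\iota(\tau)$ satisfies \eqref{eq:T}. It makes $\Lambda\otimes\QQ$ a $2$-dimensional vector space over $\QQ(\tau)\subset\RR$, on which the period map is linear. Since $\Lambda$ is a lattice in $(\Omega(X)^-)^*$, the periods span $\CC$ over $\RR$. A $\QQ(\tau)$-basis is therefore sent to an $\RR$-basis of $\CC$. So the period map is injective, and \eqref{eq:T} determines $T$.
\end{proof}

We call $T\in\End P$ the \emph{normalised generator} of $(X,\omega)$.

\begin{prop}\label{prop:spin}
For each $(X,\omega)\in\Omega W_D$ there is a unique $s\in\ZZ/2\ZZ$ such that
\begin{equation}\label{eq:spin}
\langle T\gamma,\delta\rangle\equiv s\,\langle\gamma,\delta\rangle\pmod 2\qquad\text{for all }\gamma,\delta\in\Lambda.
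\end{equation}
It is constant on $\GL_2^+(\RR)$ orbits.
\end{prop}

\begin{proof}
As $T$ is self-adjoint, $\langle T\gamma,\gamma\rangle=\langle\gamma,T\gamma\rangle=-\langle T\gamma,\gamma\rangle$, so this integer is zero. Thus both sides of \eqref{eq:spin} are alternating forms. Take a basis as in \eqref{eq:basis}. Both sides vanish modulo $2$ when $\delta$ is $a'$ or $b'$, because these classes pair evenly with all of $\Lambda$. Only the pair $(a,b)$ remains, and so \eqref{eq:spin} holds if and only if $s\equiv\langle Ta,b\rangle$.

Acting by $A\in\GL_2^+(\RR)$ does not change the underlying oriented surface. The map $\rho$ has the form $z\mapsto-z+c$ in the old flat charts, hence also in the new ones, so it is still the Prym involution. Thus $\Lambda$ and its pairing are unchanged. The period map is composed with $A$, which commutes with the real scalar $\tau$. By Lemma~\ref{lem:T}, $T$ is unchanged, and hence so is $s$.
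\end{proof}

We call $s$ the \emph{spin} of $(X,\omega)$. For $i=1,2$, let $\Omega W_D^i$ be the set of points of spin $i\bmod 2$, and let $W_D^i$ be its image in $\M_3$. We shall see in Section~\ref{sec:galois} that $W_D^1$ and $W_D^2$ are the two components.

\begin{rem}
Zachhuber's invariant records whether the pairing is even on $T\Lambda$. By \eqref{eq:spin} this happens exactly when $s=0$, so the two invariants agree. One may also think of $s$ as the choice of a prime $(2,\tau-s)$ of $\OD$ above $2$. These two primes already appear in Möller's description of $(1,2)$-polarised abelian surfaces with real multiplication \cite[\S1]{Moe14}.
\end{rem}

The rest of this section is not used for Theorem~\ref{thm:main}. In the notation of \cite{Zac18}, a cusp prototype is a tuple of integers $[w,h,t,e,\ep]$ satisfying, among other conditions, $D=e^2+8wh$ and $\ep=\pm1$. It specifies a surface in $\Omega W_D$ glued from three cylinders \cite[\S4]{LN14}. By construction, this surface has a basis $(a,b,a',b')$ as in \eqref{eq:basis} with periods
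\[(\lambda,\ \mathrm{i}\lambda,\ 2w,\ 2t+2\mathrm{i}h)\ \text{ if }\ep=1,\qquad
(w,\ t+\mathrm{i}h,\ \lambda,\ \mathrm{i}\lambda)\ \text{ if }\ep=-1,\]
where $\lambda=(e+\sqrt D)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
We have $\tau=\lambda+\frac{1-e}{2}$ and $\lambda^2=e\lambda+2wh$. Multiplying the period of $a$ by $\tau$ and applying Lemma~\ref{lem:T} gives
\[Ta=\tfrac{1+e}{2}\,a+h\,a'\ \text{ if }\ep=1,\qquad Ta=\tfrac{1-e}{2}\,a+w\,a'\ \text{ if }\ep=-1.\]
In both cases $s\equiv\langle Ta,b\rangle\equiv(e+\ep)/2\bmod 2$.
\end{proof}

\section{The Galois Action on the Spin}\label{sec:galois}

We now show that conjugation reverses the spin, and deduce Theorem~\ref{thm:main}. Fix a field automorphism $\sigma$ of $\CC$ with $\sigma(\sqrt D)=-\sqrt D$. Such a $\sigma$ exists, since every automorphism of a number field extends to $\CC$.

\subsection*{Conjugate Varieties}
Applying $\sigma$ to the coefficients of its equations turns a complex variety $Y$ into a variety $Y^\sigma$. Points, morphisms and differential forms are conjugated likewise, and $(c\,\omega)^\sigma=\sigma(c)\,\omega^\sigma$ for $c\in\CC$. This operation is base change along $\sigma$. It therefore preserves genera and orders of zeros, and it commutes with composition, with pullback of forms, and with the formation of polarised Jacobians and dual abelian varieties. Moreover, $\M_3$ is defined over $\QQ$, and $\sigma$ acts on its complex points by $[X]\mapsto[X^\sigma]$. See \cite[Chapters 5--7]{MFK94} for these standard facts. We also recall why conjugation preserves the topology of a curve.

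\begin{lemma}\label{lem:curves}
Every irreducible complex algebraic curve $C$ is homeomorphic to $C^\sigma$.
\end{lemma}

\begin{proof}
Topologically, $C$ is obtained from its smooth projective model by deleting finitely many points and collapsing finitely many disjoint finite sets, one for each singular point. By the classification of surfaces, the result depends only on the genus of the model, the number of deleted points and the sizes of these sets. Conjugation preserves all of them.
\end{proof}

\subsection*{Conjugate Eigenforms}
Homology classes cannot be conjugated, so we restate the definitions in terms of morphisms. Let $\widehat P$ be the dual of $P$, and let $\phi\colon P\to\widehat P$ be the isogeny induced by the principal polarisation of $\Jac X$. On first homology, $\phi$ is the map
\[\Lambda\to\Hom(\Lambda,\ZZ),\qquad\gamma\mapsto\langle\gamma,\cdot\,\rangle.\]
An endomorphism $U$ of $P$ is thus self-adjoint if and only if $\phi\circ U=\widehat U\circ\phi$. Since the group of $2$-torsion points is $P[2]=\frac12\Lambda/\Lambda$, the congruence \eqref{eq:spin} says precisely that
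\begin{equation}\label{eq:algebraic}
\phi\circ T=s\,\phi\quad\text{on }P[2].
\end{equation}
Finally, $\omega$ is the pullback of a unique $1$-form on $\Jac X$ under an Abel-Jacobi map. We restrict that form to $P$ and still call it $\omega$. This identification commutes with conjugation, and it turns \eqref{eq:T} into $T^*\omega=\tau\omega$.

\begin{prop}\label{prop:flip}
If $(X,\omega)\in\Omega W_D$ has spin $s$, then $(X^\sigma,\omega^\sigma)$ lies in $\Omega W_D$ and has spin $1-s$.
\end{prop}

\begin{proof}
The form $\omega^\sigma$ has a zero of order $4$ and is anti-invariant under the involution $\rho^\sigma$, whose polarised Prym variety is $(P^\sigma,\phi^\sigma)$. Conjugation is a ring isomorphism $\End P\to\End P^\sigma$ that preserves self-adjointness. So if $T$ is the normalised generator of $(X,\omega)$, then $\tau\mapsto T^\sigma$ defines real multiplication by $\OD$ on $P^\sigma$. Conjugating $T^*\omega=\tau\omega$ gives
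\[(T^\sigma)^*\omega^\sigma=(1-\tau)\,\omega^\sigma.\]
Hence $(X^\sigma,\omega^\sigma)\in\Omega W_D$, and its normalised generator is $1-T^\sigma$. Conjugating \eqref{eq:algebraic} gives $\phi^\sigma\circ T^\sigma=s\,\phi^\sigma$ on $P^\sigma[2]$, and therefore
\[\phi^\sigma\circ(1-T^\sigma)=(1-s)\,\phi^\sigma\quad\text{on }P^\sigma[2].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spin is constant on each of the two orbits in $\Omega W_D$ by Proposition~\ref{prop:spin}, and it takes both values by Proposition~\ref{prop:flip}. So the orbits are $\Omega W_D^1$ and $\Omega W_D^2$, and the components are $W_D^1$ and $W_D^2$. Proposition~\ref{prop:flip}, applied to $\sigma$ and to $\sigma^{-1}$, shows that conjugation by $\sigma$ maps each orbit bijectively onto the other. Projecting to $\M_3$, we find that $\sigma$ exchanges the algebraic curves $W_D^1$ and $W_D^2$. They are homeomorphic by Lemma~\ref{lem:curves}.
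\end{proof}

\begin{rem}\label{rem:orbifold}
The normalisations $\Omega W_D^i/\CC^*$ of the two components are conjugate as well, and hence homeomorphic. They are even homeomorphic as orbifolds. Indeed, the orbifold order at $(X,\CC^*\omega)$ is half the number of $c\in\CC^*$ with $(X,c\,\omega)\cong(X,\omega)$, and the bijection $(X,\CC^*\omega)\mapsto(X^\sigma,\CC^*\omega^\sigma)$ preserves this number. So the two surfaces have equally many orbifold points of each order.
\end{rem}

\end{document}
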